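\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\D}{\mathcal D}
\newcommand{\La}{\mathcal L^1_\alpha}
\newcommand{\Rp}{\mathbb R^d\setminus\{0\}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\sign}{sign}

\title{Exact decay and asymptotic profiles for a\\ Thomas--Fermi type variational problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the behaviour at infinity of the minimizer of the Thomas--Fermi type energy
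$$\frac1q\int_{\R^d}|\rho|^q\,dx-\int_{\R^d}V\rho\,dx+\frac12\int_{\R^d}(I_\alpha*\rho)\rho\,dx,$$
where $d\ge2$, $0<\alpha<2$ and $q>\frac{2d}{d+\alpha}$. For non--negative external charges $(-\Delta)^{\alpha/2}V$, Greco found five regimes of decay and proved two--sided bounds, with restrictions on $d$ and $\alpha$ in one critical regime. We prove exact asymptotics in all five regimes, for all $d$ and $\alpha$ as above and with no sign condition on the charge. In the three middle regimes the normalised density tends to $K$, $-K$ or $0$, where $K$ is explicit and independent of $V$, or else to a dipole profile. This profile is unique up to rotations and exists precisely when $\alpha>1$ and $2-\frac{\alpha}{d+1}<q<2-\frac{\alpha}{d+\alpha}$. Along an increasing line of charges the limit is $\pm K$ except at exactly one point. We also show that the two--sided bounds do not extend to any $\alpha>2$.
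\end{abstract}

\tableofcontents

\section{Introduction}

Let $d\ge2$, $0<\alpha<d$ and $q>\frac{2d}{d+\alpha}$. This paper concerns the minimizer of the energy
\begin{equation}\label{energy}
\mathcal E^{TF}_\alpha(\rho)=\frac1q\int_{\R^d}|\rho|^q\,dx-\langle\rho,V\rangle+\frac12\|\rho\|^2_{\mathring H^{-\alpha/2}(\R^d)}
\end{equation}
on $L^q(\R^d)\cap\mathring H^{-\alpha/2}(\R^d)$. The last term is the self--interaction of $\rho$ through the Riesz kernel
$$I_\alpha(x)=\frac{A_\alpha}{|x|^{d-\alpha}},\qquad A_\alpha=\frac{\Gamma(\frac{d-\alpha}2)}{2^\alpha\pi^{d/2}\Gamma(\frac\alpha2)}.$$
When $d=2$, $\alpha=1$ and $q=\frac32$, the minimizer describes the screening of an external charge by a graphene sheet \cite{Kat,MM}. Both the external charge and the density may change sign in this model.

By \cite[Theorem 1.1, Proposition 3.1]{Greco}, for each $V\in\mathring H^{\alpha/2}(\R^d)$ there is a unique minimizer $\rho_V$. The function $u_V=\sign(\rho_V)|\rho_V|^{q-1}$ lies in $\mathring H^{\alpha/2}(\R^d)\cap L^{q'}(\R^d)$ and is a weak solution of
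\begin{equation}\label{PDE}
Lu+g(u)=f\quad\text{in }\R^d,
\end{equation}
where
$$L=(-\Delta)^{\alpha/2},\qquad f=LV,\qquad g(t)=\sign(t)|t|^p,\qquad p=\frac1{q-1}.$$
Thus $\rho_V=g(u_V)$. We call $f$ the external charge. Set
$$q_1=2-\frac\alpha d,\qquad q_*=2-\frac{\alpha}{d+1},\qquad q_2=2-\frac{\alpha}{d+\alpha},$$
and, for $r>1$,
\begin{equation}\label{Phi}
\Phi(r)=\begin{cases}
r^{-\frac{d-\alpha}{q-1}}&\text{if }q<q_1,\\
r^{-d}(\log r)^{-\frac d\alpha}&\text{if }q=q_1,\\
r^{-\frac{\alpha}{2-q}}&\text{if }q_1<q<q_2,\\
r^{-d-\alpha}(\log r)^{\frac{d+\alpha}\alpha}&\text{if }q=q_2,\\
r^{-d-\alpha}&\text{if }q>q_2.
\end{cases}
\end{equation}

The main result of Greco \cite[Theorem 1.5]{Greco} is that $\rho_V(x)\simeq\Phi(|x|)$ at infinity if $0<\alpha<2$, $V\in C^{\alpha+\ve}_{loc}(\R^d)$, $f\not\equiv0$ and $0\le f\lesssim|x|^{-d-\alpha}$. At $q=q_1$ it requires in addition that $q=\frac32$, or that $1<\alpha<2$ and $d>\alpha+1$. The ratio $\rho_V/\Phi$ is shown to converge only for $q<q_1$. For sign--changing charges, \cite[Theorem 1.6]{Greco} gives upper bounds under an a priori hypothesis on $|\rho_V|$. In the graphene case, Moroz and Muratov \cite{MM} obtained the exact law $\rho_V\sim(|x|\log|x|)^{-2}$ for finitely many out--of--plane point charges, all positive.

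We determine the limit of $\rho_V/\Phi$ in every regime and for charges of arbitrary sign. Our standing assumption is
\begin{equation}\label{A}\tag{$\mathcal A$}
\begin{cases}
d\ge2,\quad 0<\alpha<2,\quad q>\frac{2d}{d+\alpha},\quad V=I_\alpha*f\ \text{ with }f\in L^\infty(\R^d);\\
f(x)=o(\Phi(|x|))\ \text{ if }q\le q_2,\qquad f(x)=O(\Phi(|x|))\ \text{ if }q>q_2,\qquad\text{as }|x|\to\infty.
\end{cases}
\end{equation}
In one range of $q$ we also use the condition
\begin{equation}\label{rate}
f(x)=O\big(|x|^{-\delta}\Phi(|x|)\big)\quad\text{for some }\delta>0.
\end{equation}
The hypotheses of \cite[Theorems 1.5 and 1.6]{Greco} imply \eqref{A}, and they imply \eqref{rate} whenever $q<q_2$.

Let $\Sp$ be the unit sphere of $\R^d$, and let $C_\alpha=2^\alpha\pi^{-d/2}\Gamma(\frac{d+\alpha}2)/|\Gamma(-\frac\alpha2)|$ be the constant in the singular integral defining $L$. For $q_1\le q\le q_2$ we put $\beta=\frac{\alpha(q-1)}{2-q}\in[d-\alpha,d]$ and
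\begin{equation}\label{K}
K=k^{\frac1{2-q}},\qquad
k=\begin{cases}
\dfrac{d-\alpha}{\alpha A_\alpha|\Sp|}&\text{if }q=q_1,\\[3mm]
-2^\alpha\dfrac{\Gamma(\frac{\beta+\alpha}2)\Gamma(\frac{d-\beta}2)}{\Gamma(\frac\beta2)\Gamma(\frac{d-\beta-\alpha}2)}&\text{if }q_1<q<q_2,\\[4mm]
\dfrac{\alpha C_\alpha|\Sp|}{d+\alpha}&\text{if }q=q_2.
\end{cases}
\end{equation}
In each case $k>0$.

For $q_1<q<q_2$ the possible limits are described by the equation
\begin{equation}\label{limit}
LU+g(U)=0\quad\text{in }\D'(\Rp).
\end{equation}
By a \emph{homogeneous solution} we mean a solution $U\in C(\Rp)$ of \eqref{limit} which is homogeneous of degree $-\beta$. Our first result lists them. Note that $q_*<q_2$ if and only if $\alpha>1$.

\begin{theorem}\label{T1}
Assume $d\ge2$, $0<\alpha<2$ and $q_1<q<q_2$.
\begin{itemize}
\item[$(i)$] If $q\le q_*$, the homogeneous solutions are $0$ and $\pm K^{q-1}|x|^{-\beta}$.
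\item[$(ii)$] If $q>q_*$, they are these three functions and the functions $U_e$, $e\in\Sp$, given by $g(U_e(\theta))=\Theta(e\cdot\theta)$ for $\theta\in\Sp$. Here $\Theta:[-1,1]\to\R$ is continuous, odd and strictly increasing, and depends only on $d,\alpha,q$.
\end{itemize}
\end{theorem}

The following theorem is the main result of the paper.

\begin{theorem}\label{T2}
Assume \eqref{A}. Then $\rho_V$ is continuous and integrable, and $\int\rho_V=\int f$ if $q\ge q_1$. As $|x|\to\infty$, the ratio $\mathcal R(x)=\rho_V(x)/\Phi(|x|)$ behaves as follows.
\begin{itemize}
\item[$(i)$] If $q<q_1$, then $\mathcal R(x)\to g\big(A_\alpha\int(f-\rho_V)\big)$.
\item[$(ii)$] If $q=q_1$, then $\mathcal R(x)$ tends to $K$, $-K$ or $0$.
\item[$(iii)$] Let $q_1<q<q_2$. If $q\le q_*$, then $\mathcal R(x)$ tends to $K$, $-K$ or $0$. If $q>q_*$ and \eqref{rate} holds, then either the same is true or there is $e\in\Sp$ such that
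\begin{equation}\label{dipole}
\mathcal R(x)-\Theta\Big(\frac{e\cdot x}{|x|}\Big)\to0.
\end{equation}
\item[$(iv)$] If $q=q_2$, then $\mathcal R(x)$ tends to $K$, $-K$ or $0$.
\item[$(v)$] If $q>q_2$, then $u_V\in L^1(\R^d)$ and
$$C_\alpha\int u_V+\liminf\frac f\Phi\le\liminf\mathcal R\le\limsup\mathcal R\le C_\alpha\int u_V+\limsup\frac f\Phi.$$
In particular, $\mathcal R(x)\to C_\alpha\int u_V+f_\infty$ if $|x|^{d+\alpha}f(x)\to f_\infty$.
\end{itemize}
If $f\ge0$ and $f\not\equiv0$, then the limit in $(i)$ and the integral in $(v)$ are positive, and
\begin{equation}\label{universal}
\rho_V(x)\sim K\,\Phi(|x|)\qquad\text{for all }q_1\le q\le q_2.
\end{equation}
If $q_*<q<q_2$, $f\not\equiv0$ is odd under the reflection in $e^\perp$, and $(e\cdot x)f(x)\ge0$, then \eqref{dipole} holds. These last two statements do not require \eqref{rate}.
\end{theorem}

The theorem removes the restrictions of \cite{Greco} at $q=q_1$, both for the decay and for complete screening, and it needs no a priori hypothesis on $\rho_V$. Every listed limit occurs. For $q_1\le q\le q_2$ the condition $f=o(\Phi)$ cannot be relaxed to $f=O(\Phi)$, and \eqref{rate} cannot be omitted from $(iii)$; see Remark \ref{sharp}.

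The next result shows that limits other than $\pm K$ are exceptional. So a sign--changing minimizer typically obeys the same universal law as a positive one, up to sign.

\begin{theorem}\label{T3}
Let $q_1\le q\le q_2$. Assume that $V=I_\alpha*f$ and $V_0=I_\alpha*f_0$ satisfy \eqref{A}, and also \eqref{rate} if $q_*<q<q_2$. Let $f_0$ be continuous, non--negative and not identically zero. Then there is $t_*\in\R$ such that
$$\rho_{V+tV_0}\sim K\Phi\iff t>t_*,\qquad\qquad\rho_{V+tV_0}\sim-K\Phi\iff t<t_*.$$
\end{theorem}

For graphene we have $q=q_1$ and $K=1$. Consider point charges $Z_i\in\R$ at heights $h_i>0$ above the sheet, that is,
$$V(x)=\sum_{i=1}^N\frac{Z_i}{2\pi(h_i^2+|x-x_i|^2)^{1/2}},\qquad f(x)=\sum_{i=1}^N\frac{Z_ih_i}{2\pi(h_i^2+|x-x_i|^2)^{3/2}}.$$
Then $(|x|\log|x|)^2\rho_V(x)$ tends to $1$, $-1$ or $0$. When the other data are fixed, the limit is $0$ for exactly one value of $Z_1$.

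We do not compute the next term when the limit is zero, and we give no classification for $\alpha\ge2$. The local case $\alpha=2$ was studied by V\'eron \cite{Veron}. For every $\alpha\in(2,d)$, Proposition \ref{higher} shows that even the estimate $\rho_V\simeq\Phi$ fails on an interval of exponents $q$.

Equation \eqref{limit} also governs isolated singularities. For $\alpha=2$ the exponent $q_*$ corresponds to the classical threshold $p=\frac{d+1}{d-1}$ for anisotropic singularities \cite{Veron2,CMV}. For $\alpha<2$, Chen and V\'eron \cite[Theorems A and B]{CV} classified the non--negative homogeneous solutions and excluded sign--changing ones when $p$ exceeds a certain exponent. Theorem \ref{T1} gives the exact threshold $p=\frac{d+1}{d+1-\alpha}$ and all the solutions below it in our range.\footnote{For $\alpha>1$, the existence of $U_e$ disagrees with the comment following Theorem B in the arXiv version of \cite{CV}, which would exclude sign--changing solutions for all $p>1+\frac\alpha d$. No result of \cite{CV} is used in our proofs.}

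The proofs proceed as follows.
\begin{itemize}
\item For $q=q_1$ and $q=q_2$ we reduce the problem to a scalar differential equation in the variable $\log\log r$. The unknown is a rescaling of $\int_{B_r}(f-\rho_V)$ in the first case and of $\int_{B_r}u_V$ in the second. The first reduction is in the spirit of Katsnelson's formal computation \cite{Kat}.
\item For $q_1<q<q_2$ a monotonicity formula for the Caffarelli--Silvestre extension \cite{CS}, of the kind used in \cite{CV,DDW}, shows that all blow--down limits of $u_V$ are homogeneous.
\item The key observation is that, since $\beta<d<d+2-\alpha$, the linearised equations have at most one independent solution in each of two symmetry classes (Lemma \ref{linear}). This yields the classification in Theorem \ref{T1}. It also prevents the axis of a dipole from drifting as $|x|\to\infty$.
\end{itemize}

\noindent\textbf{Organization of the paper.} Section \ref{prel} collects facts about $L$. Section \ref{bounds} gives comparison principles and the bound $|\rho_V|\lesssim\Phi$. Section \ref{hom} treats equation \eqref{limit}. The three theorems are proved in Section \ref{decay}, and Appendix \ref{app} deals with $\alpha>2$.

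\medskip
\noindent\textbf{Notations.}
\begin{itemize}
\item $B_r(x)$ is an open ball and $B_r=B_r(0)$. The space $C_0$ consists of the continuous functions on $\R^d$ that vanish at infinity, and $[w]_\pm=\max\{\pm w,0\}$.
\item We write $a\lesssim b$ if $a\le Cb$, $a\simeq b$ if $a\lesssim b\lesssim a$, and $a\sim b$ if $a/b\to1$. Bounds and limits involving $f$ are understood up to null sets.
\item For $\nu\in\Sp$, $\sigma_\nu$ is the reflection in $\nu^\perp$ and $H_\nu=\{\nu\cdot x>0\}$. A function $w$ is \emph{$\nu$--odd} if $w\circ\sigma_\nu=-w$. The words \emph{even} and \emph{odd} alone refer to the map $x\mapsto-x$.
\item $\chi$ is a fixed smooth radial function with values in $[0,1]$, equal to $0$ near the origin and to $1$ outside $B_1$.
\item For $p>1$ we set $G(a,b)=\int_0^1g'(b+s(a-b))\,ds$. This function is continuous, non--negative and homogeneous of degree $p-1$, and $g(a)-g(b)=G(a,b)(a-b)$.
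\end{itemize}

\section{Preliminaries}\label{prel}

Unless stated otherwise, $d\ge2$ and $0<\alpha<2$. Let $\La=L^1(\R^d,(1+|x|)^{-d-\alpha}dx)$. For $w\in\La$ the distribution $Lw$ is defined by duality. Where $w$ is of class $C^2$,
$$Lw(x)=C_\alpha\,\mathrm{p.v.}\!\int_{\R^d}\frac{w(x)-w(y)}{|x-y|^{d+\alpha}}\,dy.$$
Equations and inequalities involving $L$ are meant in the sense of distributions.

\subsection*{Maximum principles}

The next two lemmas are standard; see \cite{JW} for antisymmetric maximum principles. We prove them in the low regularity form that we need.

\begin{lemma}\label{contact}
Let $w\in\La$. Suppose that, near a point $x_0$, the functions $w$ and $h$ are continuous, $Lw\le h$ and $w\le w(x_0)$. Then
\begin{equation}\label{touch}
C_\alpha\int_{\R^d}\frac{w(x_0)-w(y)}{|x_0-y|^{d+\alpha}}\,dy\le h(x_0).
\end{equation}
\end{lemma}
\begin{proof}
Let the hypotheses hold in $B_{2r}(x_0)$. Let $w_\ve,h_\ve$ be mollifications, $\eta(x)=1-e^{-|x-x_0|^2}$, and $v=w_\ve-\tau\eta$ with $\tau>0$. A maximum point $x_\ve$ of $v$ in $\overline{B_r(x_0)}$ tends to $x_0$ as $\ve\to0$, and
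$$C_\alpha\int_{B_r(x_0)^c}\frac{v(x_\ve)-v(y)}{|x_\ve-y|^{d+\alpha}}\,dy\le Lv(x_\ve)\le h_\ve(x_\ve)+\tau\|L\eta\|_\infty.$$
Let $\ve\to0$, then $\tau\to0$, and finally $r\to0$ by monotone convergence.
\end{proof}

\begin{lemma}\label{MP}
Let $H=\R^d$, or let $H=H_\nu$ and assume that the functions $v,w$ below are $\nu$--odd.
\begin{itemize}
\item[$(a)$] If $w\in C_0$ and $Lw\le0$ in $H\cap\{w>0\}$, then $w\le0$ in $H$.
\item[$(b)$] In Lemma \ref{contact}, suppose that $x_0\in H$ and $w\le w(x_0)=0$ in $H$. Then $h(x_0)\ge0$, and $h(x_0)>0$ unless $w\equiv0$.
\item[$(c)$] Let $v,w\in C_0$ with $w\ge0$ in $H$, and let $c\ge0$ be continuous. Suppose that $Lv+cv\le0\le Lw+cw$ in $(H\cap\{v>0\})\setminus\overline{B_R}$, and that $w\ge\ve v$ in $H\cap\overline{B_R}$ for some $\ve>0$. Then $w\ge\ve v$ in $H$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that $x_0\in H$ and $w(x_0)=\sup_Hw\ge0$. Then the integral in \eqref{touch} is non--negative, and it vanishes only if $w$ is constant. This is clear for $H=\R^d$. For $H=H_\nu$ the integral equals
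$$\int_H\big(w(x_0)-w(y)\big)\Big(\frac1{|x_0-y|^{d+\alpha}}-\frac1{|x_0-\sigma_\nu y|^{d+\alpha}}\Big)dy+\int_H\frac{2w(x_0)\,dy}{|x_0-\sigma_\nu y|^{d+\alpha}},$$
and both kernels are positive. This proves $(a)$ and $(b)$. For $(c)$, apply $(a)$ to $\ve v-w$.
\end{proof}

\subsection*{Interior regularity}

We use \cite[Corollaries 2.4 and 2.5]{RS}, which extend to distributional solutions by mollification. If $w\in\La$ and $Lw=h$ in $B_2$, then
\begin{align}
\|w\|_{C^s(B_{1/2})}&\le C\big(\|w\|_{\La}+\|w\|_{L^\infty(B_2)}+\|h\|_{L^\infty(B_2)}\big)&&\text{if }0<s<\alpha,\label{reg1}\\
\|w\|_{C^{s+\alpha}(B_{1/2})}&\le C\big(\|w\|_{\La}+\|w\|_{C^s(B_2)}+\|h\|_{C^s(B_2)}\big)&&\text{if }s>0\text{ and }s,s+\alpha\notin\mathbb N.\label{reg2}
\end{align}

\subsection*{Homogeneous functions and Riesz potentials}

If $Y_\ell$ is a spherical harmonic of degree $\ell$ and $0<\tau<d$, then in $\Rp$
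\begin{equation}\label{Lambda}
L\big(|x|^{-\tau}Y_\ell\big)=\Lambda_\ell(\tau)|x|^{-\tau-\alpha}Y_\ell,\qquad
\Lambda_\ell(\tau)=2^\alpha\frac{\Gamma(\frac{\tau+\alpha+\ell}2)\Gamma(\frac{d+\ell-\tau}2)}{\Gamma(\frac{\tau+\ell}2)\Gamma(\frac{d+\ell-\tau-\alpha}2)}.
\end{equation}
For $\tau<d-\alpha$ this follows from the Fourier transform of homogeneous distributions \cite[Chapter III, \S3]{Stein}. It extends to $\tau<d$ because both sides, applied to a test function, are analytic in $\tau$. This argument is valid for all $\alpha\in(0,d)$. From the formula we read off
\begin{equation}\label{signs}
\begin{gathered}
\Lambda_0(d-\alpha)=0,\qquad\Lambda_0'(d-\alpha)=-\frac1{A_\alpha|\Sp|},\\
\Lambda_0(\beta)=-k<0\ \text{ if }q_1<q<q_2,\qquad\Lambda_1(\beta)<0\ \text{ if }q_*<q<q_2.
\end{gathered}
\end{equation}

\begin{lemma}\label{riesz}
Let $h\in L^\infty(\R^d)$ satisfy $|h(x)|\lesssim|x|^{-d}(\log|x|)^{-d/\alpha}$ at infinity. Then, as $r=|x|\to\infty$,
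$$r^{d-\alpha}(I_\alpha*h)(x)=A_\alpha\int_{B_r}h+O\big((\log r)^{-d/\alpha}\big).$$
\end{lemma}
\begin{proof}
For $|y|<r/2$ we have $|r^{d-\alpha}|x-y|^{\alpha-d}-1|\le C|y|/r$. Both $r^{-1}\int_{B_r}|y||h|$ and $\int_{B_r\setminus B_{r/2}}|h|$ are $O((\log r)^{-d/\alpha})$. The remaining region is controlled by $\int_{|y|>r/2}|x-y|^{\alpha-d}|y|^{-d}dy=Cr^{\alpha-d}$.
\end{proof}

In each of the five regimes the lemma applies to every bounded $h=O(\Phi)$.

\section{Comparison and a priori bounds}\label{bounds}

From now on we write $u=u_V$ and $\rho=\rho_V$. Under \eqref{A} we have $f\in L^1\cap L^\infty\subset\mathring H^{-\alpha/2}$, so that $V\in\mathring H^{\alpha/2}$.

\begin{lemma}\label{comp}
Let $f\in L^1(\R^d)\cap L^\infty(\R^d)$ and $V=I_\alpha*f$.
\begin{itemize}
\item[$(a)$] We have $u\in C_0$ and $|u|\le I_\alpha*|f|$.
\item[$(b)$] If $v\in C_0$ satisfies $Lv+g(v)\le f$ in an open set $D$ and $v\le u$ outside $D$, then $v\le u$. The same holds with all inequalities reversed. In particular, $u$ is the only solution of \eqref{PDE} in $C_0$.
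\item[$(c)$] If $u_1,u_2$ correspond to charges $f_1\le f_2$ with $f_1\not\equiv f_2$, then $u_1<u_2$ everywhere.
\end{itemize}
\end{lemma}
\begin{proof}
Let $w=I_\alpha*|f|\in\mathring H^{\alpha/2}\cap C_0$ and $\varphi=[u-w]_+\in\mathring H^{\alpha/2}\cap L^{q'}$. Since $C_c^\infty$ is dense in the latter space, $\langle\rho,\varphi\rangle=\int\rho\varphi\ge0$. Hence
$$\|\varphi\|^2_{\mathring H^{\alpha/2}}\le\langle u-w,\varphi\rangle_{\mathring H^{\alpha/2}}=\int(f-|f|-\rho)\varphi\le0.$$
So $u\le w$, and likewise $-u\le w$. Now $u$ and $Lu$ are bounded, and \eqref{reg1} gives continuity.

Part $(b)$ is Lemma \ref{MP}$(a)$ for $v-u$. It gives $u_1\le u_2$ in $(c)$. Since $L(u_1-u_2)\le g(u_2)-g(u_1)$, equality at one point would imply $u_1\equiv u_2$ by Lemma \ref{MP}$(b)$, and then $f_1\equiv f_2$.
\end{proof}

Fix a smooth, positive, radially non--increasing function $\psi$ with $\psi(x)=\Phi(|x|)^{q-1}$ for large $|x|$. For $q\ge q_2$, direct integration gives
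\begin{equation}\label{tails}
r^{-\alpha}\psi(r)=o(\Phi(r)),\qquad\frac1{r^{d+\alpha+1}}\int_{B_r}|y|\psi=o(\Phi(r)),\qquad\frac{C_\alpha}{r^{d+\alpha}}\int_{B_r}\psi\sim k\Phi(r),
\end{equation}
where for $q>q_2$ we set $k=C_\alpha\int\psi<\infty$. Let $|x|=r$ and $|x'-x|\le\ve r$ with $0\le\ve\le\frac14$. For $y\in B_{r/4}$ we have $|x'-y|^{-d-\alpha}=r^{-d-\alpha}(1+O(\ve+|y|/r))$. Hence, if $q\ge q_2$ and $|w|\le C\psi$,
\begin{equation}\label{far}
\int_{B_{r/4}}\frac{w(y)\,dy}{|x'-y|^{d+\alpha}}=\frac1{r^{d+\alpha}}\int_{B_r}w+\big(O(\ve)+o(1)\big)\Phi(r)\qquad\text{as }r\to\infty.
\end{equation}

Barriers like $\psi$ were used in \cite{Greco,MM}. A scaling argument gives the exact behaviour of $L\psi$ for all $d$ and $\alpha$.

\begin{lemma}\label{barrier}
If $q\ge q_1$, then $L\psi(x)\sim-k\Phi(|x|)$ as $|x|\to\infty$.
\end{lemma}
\begin{proof}
Let $r=|x|$ and suppose first that $q\ge q_2$. Outside $B_{r/4}$ we have $\psi\le C\psi(r)$ and $|D^2\psi|\le Cr^{-2}\psi(r)$. Therefore
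$$L\psi(x)=-C_\alpha\int_{B_{r/4}}\frac{\psi(y)\,dy}{|x-y|^{d+\alpha}}+O(r^{-\alpha}\psi(r)),$$
and the claim follows from \eqref{tails} and \eqref{far}.

Now let $q_1\le q<q_2$. Then $\psi(r)=r^{-\beta}(\log r)^{-b}$ for large $r$, with $b=\frac{d-\alpha}\alpha$ if $q=q_1$ and $b=0$ otherwise. As $r\to\infty$,
$$(\log r)\Big(\frac{\psi(ry)}{\psi(r)}-|y|^{-\beta}\Big)\to-b|y|^{-\beta}\log|y|\quad\text{in }C^2_{loc}(\Rp).$$
The convergence also holds in $\La$. Indeed, the left side is bounded by $C|y|^{-\beta}|\log|y||$ for $|y|\ge r^{-1/2}$, and its $L^1$ norm on $|y|<r^{-1/2}$ is $O(r^{-(d-\beta)/2}(\log r)^{b+1})$. We apply $L$ at a point of $\Sp$ and use \eqref{Lambda} and its derivative in $\tau$. This gives
$$L\psi(x)=r^{-\alpha}\psi(r)\Big(\Lambda_0(\beta)+\frac{b\Lambda_0'(\beta)+o(1)}{\log r}\Big),$$
and \eqref{signs} completes the proof.
\end{proof}

\begin{proposition}\label{upper}
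Assume \eqref{A}. Then $|u|\le C\psi$ in $\R^d$ and, as $r=|x|\to\infty$,
\begin{equation}\label{newton}
r^{d-\alpha}u(x)=A_\alpha\int_{B_r}(f-\rho)+O\big((\log r)^{-d/\alpha}\big).
\end{equation}
\end{proposition}
\begin{proof}
For $q<q_1$ the bound follows from Lemmas \ref{comp}$(a)$ and \ref{riesz}. For $q\ge q_1$, Lemma \ref{barrier} gives $|f|+|L\psi|\le C_0\psi^p$ in $\R^d$. Let $v=M\psi(\cdot/R)$, where $M^p=2C_0$ and $R^\alpha\ge\max\{1,M\}$. Then
$$Lv+g(v)\ge(2C_0-C_0MR^{-\alpha})\,\psi(\cdot/R)^p\ge C_0\psi^p\ge|f|,$$
so $|u|\le v$ by Lemma \ref{comp}$(b)$. In all cases $f-\rho=O(\Phi)$. Hence $u-I_\alpha*(f-\rho)$ lies in $C_0$ and is annihilated by $L$. It vanishes by Lemma \ref{MP}$(a)$, and Lemma \ref{riesz} gives \eqref{newton}.
\end{proof}

\section{Homogeneous solutions}\label{hom}

In this section $q_1<q<q_2$. Thus $p>1$, $\beta p=\beta+\alpha$ and $d-\alpha<\beta<d$. The condition $q>q_*$ means $\beta>d+1-\alpha$. Equation \eqref{limit} is invariant under the dilations
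$$S_tW(x)=e^{\beta t}W(e^tx),\qquad t\in\R.$$

\subsection*{The extension}

Write $X=(x,z)\in\R^{d+1}_+$ and $\Sp_+=\{|X|=1,\ z>0\}$. For $W\in\La$ let $\wt W(\cdot,z)=P(\cdot,z)*W$, where $P(X)=c_{d,\alpha}z^\alpha|X|^{-d-\alpha}$ has unit integral in $x$. The function $\wt W$ is real analytic in $\R^{d+1}_+$, and extension commutes with $S_t$ and with orthogonal maps of $\R^d$.

Fix $\gamma$ with $\frac\alpha2<\gamma<\min\{1,\alpha\}$, and put $N(W)=\|W\|_{\La}+\|W\|_{C^\gamma(B_2\setminus B_{1/2})}$. Then
\begin{equation}\label{ext}
|\wt W|+z^{1-\gamma}|\nabla\wt W|\le CN(W)\quad\text{on }\Sp_+.
\end{equation}
This is clear for $z\ge\frac12$. For $z<\frac12$, splitting at $|y-x|=\frac14$ gives $\int P(x-y,z)|W(y)-W(x)|\,dy\le Cz^\gamma N(W)$, and we use $|\nabla P|\le CP/z$. Since $2\gamma>\alpha$, the bound \eqref{ext} makes $z^{1-\alpha}|\nabla\wt W|^2$ integrable on $\Sp_+$.

By \cite{CS} there is $\kappa=\kappa(\alpha)>0$ such that
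\begin{equation}\label{CSweak}
\int_{\R^{d+1}_+}z^{1-\alpha}\nabla\wt W\cdot\nabla\varphi\,dX=\kappa\int_{\R^d}(LW)\,\varphi(\cdot,0)\,dx
\end{equation}
for smooth $W\in\La$ and smooth compactly supported $\varphi$. By mollification, \eqref{reg1}, \eqref{ext} and density, it remains true if $W$ and $LW$ are locally bounded in $\Rp$ and $\varphi\in H^1(z^{1-\alpha})$ has compact support in $\overline{\R^{d+1}_+}\setminus\{0\}$.

\subsection*{A Liouville lemma}

We separate variables on $\Sp_+$ as in \cite{FF}. Let $\|\varphi\|^2=\int_{\Sp_+}z^{1-\alpha}\varphi^2$. For $0\le c\in C(\Sp)$ define
$$Q_c(\varphi)=\int_{\Sp_+}z^{1-\alpha}|\nabla_{\Sp_+}\varphi|^2+\kappa\int_\Sp c\,\varphi^2,\qquad\varphi\in H^1(\Sp_+;z^{1-\alpha}).$$
The trace map from this space to $L^2(\Sp)$ is bounded \cite{FF}, so the form is closed.

The spectrum of $Q_0$ is explicit. A computation in polar coordinates shows that the associated operator sends a homogeneous polynomial $Y(x)$ of degree $n$ to $n(n+d-\alpha)Y-\Delta_xY$. The Neumann condition holds because $Y$ does not depend on $z$. Polynomials in $x$ are dense in $L^2(\Sp_+;z^{1-\alpha})$. Hence the eigenvalues are $n(n+d-\alpha)$, $n\ge0$, and the eigenfunctions are the orthogonal polynomials of degree $n$. In particular every $Q_c$ has discrete spectrum.

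We use two \emph{symmetry classes}: the even functions of $x$, for which we put $\zeta=1$, and the $\nu$--odd functions, for which we put $\zeta=\nu\cdot x$. In each class, $\zeta$ spans the eigenfunctions of $Q_0$ with $n\le1$.

\begin{lemma}\label{linear}
Fix a symmetry class, $0\le c\in C(\Sp)$ and $0\le\ve<\min\{\beta,d-\beta\}$. The functions $W\in C(\Rp)$ in this class which satisfy
$$LW+|x|^{-\alpha}c\Big(\frac x{|x|}\Big)W=0\ \text{ in }\Rp,\qquad|W(x)|\lesssim|x|^{-\beta}\max\{|x|^\ve,|x|^{-\ve}\}$$
form a space of dimension at most one. If $W\not\equiv0$ is one of them, then $\zeta W$ does not change sign, and $\wt W|_{\Sp_+}$ minimizes $Q_c(\varphi)/\|\varphi\|^2$ in the class. If $W$ is also homogeneous of degree $-\beta$, the minimum is $\mu:=\beta(\beta+\alpha-d)$.
\end{lemma}
\begin{proof}
Let $\varphi_1,\varphi_2,\dots$ be an orthonormal basis of eigenfunctions of $Q_c$ restricted to the class. Write the eigenvalues as $\mu_j=m_j(m_j+d-\alpha)$ with $0\le m_1\le m_2\le\dots$. Since $Q_c\ge Q_0$, the min--max principle gives $m_2\ge2$.

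Let $a_j(r)=\int_{\Sp_+}z^{1-\alpha}\wt W(r\,\cdot)\varphi_j$. Testing \eqref{CSweak} with products of $\varphi_j$ and radial functions, we find
$$a_j''+\frac{d+1-\alpha}ra_j'-\frac{\mu_j}{r^2}a_j=0\quad\text{on }(0,\infty).$$
So $a_j$ is a linear combination of $r^{m_j}$ and $r^{-(d-\alpha+m_j)}$. By \eqref{reg1} we have $N(S_tW)\le Ce^{\ve|t|}$, and \eqref{ext} gives $|a_j(r)|\le Cr^{-\beta}\max\{r^\ve,r^{-\ve}\}$. Letting $r\to\infty$ excludes the first power. Letting $r\to0$ excludes the second whenever $m_j\ge2$, because then $d-\alpha+m_j>d>\beta+\ve$. Therefore
$$\wt W(X)=a\,|X|^{-(d-\alpha+m_1)}\varphi_1(X/|X|)$$
for some $a\in\R$. If $a\ne0$, then $m_1<2$, so $\mu_1$ is simple. The function $\sign(\zeta)|\varphi_1|$ belongs to the class and has the same Rayleigh quotient as $\varphi_1$. Hence it equals $\pm\varphi_1$. Finally, $d-\alpha+m_1=\beta$ gives $\mu_1=\mu$.
\end{proof}

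\subsection*{Classification}

The difference of two homogeneous solutions $U_1,U_2$ solves the equation of Lemma \ref{linear} with $c=G(U_1,U_2)|_\Sp$. In the next proof, Step 2 slides one solution against another by rotations; compare \cite{CGGM} for the Allen--Cahn equation on the sphere. Step 4 is a form of the argument of Brezis and Oswald \cite{BO}.

\begin{proposition}\label{class}
The homogeneous solutions which do not change sign are $0$ and $\pm K^{q-1}|x|^{-\beta}$. If a sign--changing homogeneous solution exists, then $q>q_*$, and these solutions are exactly the functions $U_e(x)=|x|^{-\beta}\omega(e\cdot x/|x|)$, $e\in\Sp$, for a single continuous, odd, strictly increasing function $\omega$.
\end{proposition}
\begin{proof}
\underline{Step 1: solutions of one sign.} By \eqref{signs}, $a|x|^{-\beta}$ is a solution if and only if $g(a)=ka$, that is, $a\in\{0,\pm K^{q-1}\}$. Suppose that $U\ge0$ is a non--radial homogeneous solution, with minimum $m$ and maximum $M$ on $\Sp$. Lemma \ref{MP}$(b)$ applied to $U-M|x|^{-\beta}$ gives $M^p<kM$. Applied to $m|x|^{-\beta}-U$ it gives $m^p>km$. Thus $M<K^{q-1}<m$, which is absurd.

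\underline{Step 2: a sign--changing solution $U$ is odd.} The function $U^\sharp(x)=-U(-x)$ is also a homogeneous solution, and $W=U-U^\sharp$ is even. Suppose that $W\not\equiv0$. By Lemma \ref{linear} we may assume $W\ge0$, after replacing $U$ by $-U$ if necessary. The set
$$\mathcal G=\{O\in SO(d):U^\sharp\circ O\le U\}$$
is closed and contains the identity. For $O\in\mathcal G$ we have $\int_\Sp(U-U^\sharp\circ O)=\int_\Sp W>0$, so $U^\sharp\circ O<U$ on $\Sp$ by Lemma \ref{MP}$(b)$. Hence $\mathcal G$ is also open, and $\mathcal G=SO(d)$. It follows that $-\min_\Sp U=\max_\Sp U^\sharp\le\min_\Sp U$. Then $U\ge0$, a contradiction.

\underline{Step 3: axial symmetry.} Let $\mathbf m=\int_\Sp U(\theta)\theta\,d\theta$ and $W_\nu=U-U\circ\sigma_\nu$. Then $\int_\Sp(\nu\cdot\theta)W_\nu\,d\theta=2\nu\cdot\mathbf m$, and the integrand has one sign by Lemma \ref{linear}. So $W_\nu\equiv0$ if $\nu\cdot\mathbf m=0$. If $\nu\cdot\mathbf m>0$, then $W_\nu>0$ in $H_\nu$ by Lemma \ref{MP}$(b)$. Since $U$ is not radial, $\mathbf m\ne0$; let $e=\mathbf m/|\mathbf m|$. Two distinct points $\theta,\theta'\in\Sp$ are exchanged by $\sigma_\nu$ for $\nu=(\theta-\theta')/|\theta-\theta'|$, and $\theta\in H_\nu$. Hence $U(\theta)-U(\theta')$ has the sign of $e\cdot(\theta-\theta')$. So $U(\theta)=\omega(e\cdot\theta)$ with $\omega$ strictly increasing, and $\omega$ is odd by Step 2.

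\underline{Step 4: uniqueness and the range of $q$.} Let $U_1,U_2$ be two such solutions with the same $e$. Each $U_i$ is $e$--odd and satisfies Lemma \ref{linear} with $c_i=|U_i|^{p-1}$ on $\Sp$. Therefore
$$0\le Q_{c_1}(\wt U_2)-\mu\|\wt U_2\|^2=Q_{c_1}(\wt U_2)-Q_{c_2}(\wt U_2)=\kappa\int_\Sp(c_1-c_2)U_2^2.$$
Adding the same inequality with the indices exchanged gives $\int_\Sp(c_1-c_2)(U_1^2-U_2^2)\le0$. Hence $|U_1|=|U_2|$, and so $U_1=U_2$. Finally,
$$\mu\|\wt U_1\|^2=Q_{c_1}(\wt U_1)>Q_0(\wt U_1)\ge(d+1-\alpha)\|\wt U_1\|^2,$$
which means $\beta>d+1-\alpha$.
\end{proof}

The existence of $U_e$ for $q>q_*$ is proved in Lemma \ref{odd}.

\subsection*{Monotonicity formula}

Let $\mathcal K_M=\{W\in C(\Rp):\sup_tN(S_tW)\le M\}$, with the topology of locally uniform convergence. This is a compact metrizable space on which $S_t$ acts continuously. Its elements satisfy $|W|\le M|x|^{-\beta}$, so convergence in $\mathcal K_M$ implies convergence in $\La$. By \eqref{ext} they also satisfy
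\begin{equation}\label{ext2}
|\wt W(X)|\le CM|X|^{-\beta},\qquad|\nabla\wt W(X)|\le CM|X|^{-\beta-\gamma}z^{\gamma-1}.
\end{equation}
Since $\beta(p+1)=2\beta+\alpha>d$, dominated convergence shows that
$$E(W)=\frac12\int_{\R^{d+1}_+\cap\{|X|>1\}}z^{1-\alpha}|\nabla\wt W|^2+\frac\kappa{p+1}\int_{|x|>1}|W|^{p+1}-\frac\beta2\int_{\Sp_+}z^{1-\alpha}\wt W^2$$
is finite and continuous on $\mathcal K_M$.

\begin{lemma}\label{mono}
Let $U\in\mathcal K_M$ solve \eqref{limit}. Then $U\in C^s_{loc}(\Rp)$ for all $s<1+\alpha$, and $t\mapsto E(S_tU)$ is non--increasing. If this function is constant for $t\ge0$, then $U$ is a homogeneous solution.
\end{lemma}
\begin{proof}
Since $g$ is locally Lipschitz, iteration of \eqref{reg2} bounds $S_tU$ in $C^s_{loc}(\Rp)$ for every $s<1+\alpha$, uniformly in $t$. Hence $W=x\cdot\nabla U+\beta U$ belongs to some $\mathcal K_{M'}$. We have $\partial_tS_tU=S_tW$ and $\wt W=X\cdot\nabla\wt U+\beta\wt U$. By \eqref{ext2} we may differentiate under the integral sign:
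$$\frac d{dt}E(S_tU)\Big|_{t=0}=\int_{|X|>1}z^{1-\alpha}\nabla\wt U\cdot\nabla\wt W+\kappa\int_{|x|>1}g(U)W-\beta\int_{\Sp_+}z^{1-\alpha}\wt U\wt W.$$
Apply \eqref{CSweak} to $U$, taking for $\varphi$ the product of $\wt W$ and radial cut--off functions which approximate the indicator of $\{1<|X|<R\}$. The boundary term at $|X|=R$ is $O(R^{d-\alpha-2\beta})$ and tends to $0$. So the first two terms above add up to $-\int_{\Sp_+}z^{1-\alpha}(X\cdot\nabla\wt U)\wt W$. The same computation for $S_tU$ gives
$$\frac d{dt}E(S_tU)=-\int_{\Sp_+}z^{1-\alpha}\big(\wt{S_tW}\big)^2.$$
If this vanishes for $t\ge0$, then $\wt W=0$ for $|X|>1$. By analyticity $W\equiv0$.
\end{proof}

Suppose that $U_e$ exists and let $\nu\in\Sp$, $\nu\perp e$. Differentiating $U_e$ along the rotations of the plane spanned by $e$ and $\nu$, we obtain
\begin{equation}\label{Z}
Z=(e\cdot x)\partial_\nu U_e-(\nu\cdot x)\partial_eU_e,\qquad LZ+g'(U_e)Z=0\ \text{ in }\Rp.
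\end{equation}
The function $Z$ is continuous, $\nu$--odd and homogeneous of degree $-\beta$. It is not zero, because the rotation by $\pi$ takes $U_e$ to $-U_e$.

\section{Decay estimates}\label{decay}

Throughout this section we assume \eqref{A}.

\subsection*{The case $q\ge q_2$}

\begin{lemma}\label{local}
Let $q\ge q_2$ and $\rho_0(x)=\rho(x)-C_\alpha|x|^{-d-\alpha}\int_{B_{|x|}}u$. Then, as $|x|\to\infty$,
$$\liminf\frac f\Phi\le\liminf\frac{\rho_0}\Phi\le\limsup\frac{\rho_0}\Phi\le\limsup\frac f\Phi.$$
\end{lemma}
\begin{proof}
By symmetry it suffices to prove the last inequality. Fix $\ve\in(0,\frac14)$ and let $r=|x|$ be large. By Proposition \ref{upper}, $|u|\le C_1\psi(r)$ outside $B_{r/4}$. Take a smooth $\eta\ge0$ with $\eta(0)=0$ and $\eta=3$ outside $B_1$, and set
$$w(y)=u(y)-C_1\psi(r)\,\eta\Big(\frac{y-x}{\ve r}\Big).$$
The maximum of $w$ on $\R^d\setminus B_{r/4}$ is attained at a point $x'\in B_{\ve r}(x)$, and $u(x)=w(x)\le w(x')\le u(x')$. In $B_{\ve r}(x)$ we have
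$$Lw\le\sup_{B_{\ve r}(x)}f-\rho+C_\ve r^{-\alpha}\psi(r).$$
We apply Lemma \ref{contact} at $x'$. The integrand in \eqref{touch} is non--negative outside $B_{r/4}$, and $w(x')-w(y)=-u(y)+O(\psi(r))$ in $B_{r/4}$. Hence
$$\rho(x)\le\rho(x')\le\sup_{B_{\ve r}(x)}f+C_\alpha\int_{B_{r/4}}\frac{u(y)\,dy}{|x'-y|^{d+\alpha}}+C_\ve r^{-\alpha}\psi(r).$$
By \eqref{tails} and \eqref{far}, $\limsup\rho_0/\Phi\le\limsup f/\Phi+C\ve$. Now let $\ve\to0$.
\end{proof}

\subsection*{Critical cases: $q=q_1$ and $q=q_2$}

\begin{lemma}\label{critical}
If $q\in\{q_1,q_2\}$, then $\rho/\Phi$ tends to $K$, $-K$ or $0$.
\end{lemma}
\begin{proof}
We use the following fact. Let $\xi(s)$ be bounded and locally Lipschitz, with $\xi'=F(\xi)+o(1)$ almost everywhere as $s\to\infty$, where $F$ is continuous and has finitely many zeros. Then $\xi$ converges to a zero of $F$. Indeed, for large $s$ the function $\xi$ can cross a compact interval without zeros of $F$ in one direction only, so it converges. If $F$ did not vanish at the limit, $\xi$ would be unbounded.

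Let $r=|x|$ and $s=\log\log r$. If $q=q_1$, put
$$\xi=A_\alpha(\log r)^{\frac{d-\alpha}\alpha}\int_{B_r}(f-\rho).$$
By Proposition \ref{upper}, $\xi$ is bounded and $u/\psi=\xi+o(1)$. So $\rho/\Phi=g(\xi)+o(1)$. Since $f=o(\Phi)$,
$$\frac{d\xi}{ds}=\frac{d-\alpha}\alpha\,\xi+\frac{A_\alpha}{\Phi(r)}\int_\Sp(f-\rho)(r\theta)\,d\theta=A_\alpha|\Sp|\big(k\xi-g(\xi)\big)+o(1).$$
Hence $\xi$ tends to $0$ or $\pm K^{q-1}$.

If $q=q_2$, put
$$\xi=C_\alpha(\log r)^{-\frac{d+\alpha}\alpha}\int_{B_r}u.$$
Again $\xi$ is bounded. Lemma \ref{local} gives $\rho/\Phi=\xi+o(1)$, so $u/\psi=g^{-1}(\xi)+o(1)$. Therefore
$$\frac{d\xi}{ds}=-\frac{d+\alpha}\alpha\,\xi+\frac{C_\alpha}{\psi(r)}\int_\Sp u(r\theta)\,d\theta=\frac{d+\alpha}\alpha\big(kg^{-1}(\xi)-\xi\big)+o(1),$$
and $\xi$ tends to $0$ or $\pm K$.
\end{proof}

\subsection*{Intermediate case: $q_1<q<q_2$}

By Proposition \ref{upper}, $|u|\le C|x|^{-\beta}$ and $|Lu|\le C|x|^{-\beta-\alpha}$. So $u\in\mathcal K_M$ for some $M$, by \eqref{reg1}. Let $\Omega\subset\mathcal K_M$ be the set of limit points of $S_tu$ as $t\to+\infty$. It is non--empty, compact, connected and invariant under $S_t$. Its elements solve \eqref{limit}, because
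$$LS_tu+g(S_tu)=e^{(\beta+\alpha)t}f(e^t\,\cdot)\to0\quad\text{locally uniformly in }\Rp.$$
The next argument is a standard one for asymptotically autonomous systems; see \cite{MST}.

\begin{lemma}\label{omega}
Either $\Omega$ consists of one of the functions $0$, $\pm K^{q-1}|x|^{-\beta}$, or $q>q_*$, the solutions $U_e$ exist and $\Omega\subset\{U_e:e\in\Sp\}$.
\end{lemma}
\begin{proof}
Since $E$ is invariant under rotations, Proposition \ref{class} shows that it takes finitely many values on homogeneous solutions. Suppose that $E(S_tu)$ does not converge. Choose $a<a'$ strictly between its lower and upper limits, with $a$ not one of those values. There are $t_n\to\infty$ and $t_n'>t_n$ such that
$$E(S_{t_n}u)=a,\qquad E(S_{t_n'}u)=a',\qquad E(S_tu)\ge a\ \text{ for }t_n\le t\le t_n'.$$
Along a subsequence, $S_{t_n}u\to U\in\Omega$ and $t_n'-t_n\to T\in[0,\infty]$. If $T<\infty$, then $E(S_TU)=a'>E(U)$, contrary to Lemma \ref{mono}. If $T=\infty$, then $E(S_tU)\ge a=E(U)$ for all $t\ge0$. By Lemma \ref{mono}, $U$ is then a homogeneous solution, contrary to the choice of $a$.

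So $E$ is constant on $\Omega$, and Lemma \ref{mono} shows that $\Omega$ consists of homogeneous solutions. We conclude by Proposition \ref{class} and connectedness.
\end{proof}

\begin{lemma}\label{axis}
If \eqref{rate} holds, then $\Omega$ has only one element.
\end{lemma}
\begin{proof}
Otherwise $\Omega\subset\{U_e:e\in\Sp\}$ contains $U_{e_1}$ and $U_{e_2}$ with $e_1\ne e_2$. Choose $\nu\in\Sp$ with $\nu\cdot e_1>0>\nu\cdot e_2$, and put
$$W=u-u\circ\sigma_\nu,\qquad m(t)=\max_\Sp|S_tW|,\qquad j(t)=\int_\Sp(\nu\cdot\theta)\,S_tW(\theta)\,d\theta.$$
These functions of $t$ are continuous and bounded. The vector $\int_\Sp U_e(\theta)\theta\,d\theta$ is a positive multiple of $e$, so $\liminf j<0<\limsup j$ as $t\to\infty$. Hence $\limsup m>0$, and there are $t_n\to\infty$ with $j(t_n)=0$.

Fix $0<\ve<\min\{\delta,\beta,d-\beta\}$, and let $s_n$ maximize $s\mapsto m(s)e^{-\ve|s-t_n|}$ on $\R$. Then
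\begin{equation}\label{max}
m(s_n+s)\le m(s_n)e^{\ve|s|}\ \text{ for all }s,\qquad m(s_n)e^{\ve s_n}\ge\sup_{s\le t_n}m(s)e^{\ve s}\to\infty.
\end{equation}
In particular $s_n\to\infty$. The functions $W_n=S_{s_n}W/m(s_n)$ satisfy $|W_n|\le|x|^{-\beta}\max\{|x|^\ve,|x|^{-\ve}\}$ and, by \eqref{rate},
$$\big|LW_n+G\big(S_{s_n}u,(S_{s_n}u)\circ\sigma_\nu\big)W_n\big|\le\frac{Ce^{-\delta s_n}}{m(s_n)}\,|x|^{-\beta-\alpha-\delta}.$$
The right side tends to zero by \eqref{max}. By \eqref{reg1}, along a subsequence $S_{s_n}u\to U_e$ and $W_n\to W_\infty$, locally uniformly in $\Rp$ and in $\La$. The limit $W_\infty$ is $\nu$--odd, has $\max_\Sp|W_\infty|=1$, and satisfies the hypotheses of Lemma \ref{linear} with $c=G(U_e,U_e\circ\sigma_\nu)|_\Sp$.

The same linear equation has a non--zero $\nu$--odd solution which is homogeneous of degree $-\beta$. It is $U_e-U_e\circ\sigma_\nu$ if $\nu\cdot e\ne0$, and the function $Z$ of \eqref{Z} if $\nu\cdot e=0$. By Lemma \ref{linear}, $W_\infty$ is a multiple of this solution and $(\nu\cdot x)W_\infty$ has one sign. Therefore, uniformly for $|s|\le1$,
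$$\frac{m(s_n+s)}{m(s_n)}\to1,\qquad\frac{j(s_n+s)}{m(s_n)}\to\int_\Sp(\nu\cdot\theta)W_\infty\,d\theta\ne0.$$
Since $j(t_n)=0$, the second limit forces $|t_n-s_n|>1$ for large $n$. By the first limit, moving $s_n$ one unit towards $t_n$ then multiplies $m(s)e^{-\ve|s-t_n|}$ by $e^\ve+o(1)$. This contradicts the choice of $s_n$.
\end{proof}

\begin{lemma}\label{odd}
Let $q_*<q<q_2$. Suppose that $f\not\equiv0$ is $e$--odd and non--negative in $H_e$. Then $U_e$ exists and $\Omega=\{U_e\}$.
\end{lemma}
\begin{proof}
By uniqueness $u$ is $e$--odd. Since $L(-u)\le g(u)$ in $H_e$, Lemma \ref{MP}$(a)$ and $(b)$ give $u>0$ in $H_e$. So the elements of $\Omega$ are $e$--odd and non--negative in $H_e$. By Lemma \ref{omega} it remains to exclude $u=o(|x|^{-\beta})$. Suppose that this holds.

With $dO$ the Haar probability measure of the orthogonal group, define
$$\Pi w(r\theta)=\int_{O(d)}w(rO\theta)\,(Oe\cdot e)\,dO=\frac{e\cdot\theta}{|\Sp|}\int_\Sp w(r\theta')\,(e\cdot\theta')\,d\theta'.$$
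The equality follows by averaging over the stabilizer of $\theta$. The first expression shows that $\Pi$ commutes with $L$. The second gives $\Pi u(r\theta)=a(r)\,e\cdot\theta$, with $a$ continuous and positive for $r>0$. As $(e\cdot x)u\ge0$ and $(e\cdot x)f\ge0$, it also gives
$$L\Pi u+c\,\Pi u\ge0\ \text{ in }H_e,\qquad\text{where }c(x)=\max_{|y|=|x|}|u(y)|^{p-1}=o(|x|^{-\alpha}).$$
Let $v(r\theta)=\chi(r)r^{-\beta}\,e\cdot\theta$. By \eqref{Lambda}, $Lv=\Lambda_1(\beta)r^{-\beta-\alpha}\,e\cdot\theta+O(r^{-d-\alpha})$ for $r\ge2$. Since $v=d\,\Pi v$, we have $Lv=d\,\Pi Lv$, and so
$$Lv+cv=\big(\Lambda_1(\beta)+o(1)\big)r^{-\beta-\alpha}\,e\cdot\theta.$$
By \eqref{signs} this is negative in $H_e\setminus B_R$ for large $R$. Also $\Pi u\ge\ve v$ in $H_e\cap\overline{B_R}$ for small $\ve>0$, because $\chi$ vanishes near the origin. Lemma \ref{MP}$(c)$ gives $a(r)\ge\ve r^{-\beta}$ for $r\ge1$, a contradiction.
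\end{proof}

\subsection*{Separation of ordered solutions}

\begin{lemma}\label{sep}
Let $u_1,u_2$ correspond to charges $f_1\le f_2$ which satisfy \eqref{A}, with $f_1\not\equiv f_2$. Suppose that one of the following holds:
\begin{itemize}
\item[$(a)$] $q<q_1$;
\item[$(b)$] $q_1\le q\le q_2$ and $u_1=o(\psi)$;
\item[$(c)$] $q_*<q<q_2$ and $u_1=U_e+o(\psi)$ for some $e\in\Sp$.
\end{itemize}
Then $u_2-u_1$ is not $o(\psi)$ at infinity.
\end{lemma}
\begin{proof}
Here $p>1$. The function $w=u_2-u_1$ is positive by Lemma \ref{comp}$(c)$, and $Lw+cw\ge0$ with $c=G(u_2,u_1)$. Suppose that $w=o(\psi)$. By Lemma \ref{MP}$(c)$, it suffices for a contradiction to find $v\in C_0$ with $\limsup v/\psi>0$ and $Lv+cv\le0$ in $\{v>0\}\setminus\overline{B_R}$ for some $R$.

In case $(a)$ let $2\tau=(d-\alpha)p-d>0$. Take $v=I_\alpha*h$, where $h$ is bounded, $\int h>0$ and $h=-|x|^{-d-\tau}$ for large $|x|$. By Lemma \ref{riesz}, $v\simeq|x|^{\alpha-d}$ at infinity, and $Lv+cv=-|x|^{-d-\tau}+O(|x|^{-d-2\tau})$.

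In case $(b)$ we have $c\psi=o(\Phi)$. By Lemma \ref{barrier} we can take $v=\psi$.

In case $(c)$ we have $c=g'(U_e)+o(|x|^{-\alpha})$. With $Z$ as in \eqref{Z}, take
$$v=\chi[Z]_+=Z+[Z]_--(1-\chi)[Z]_+.$$
In the open set $\{Z>0\}$, homogeneity gives
$$L[Z]_-(x)=-C_\alpha\int_{\R^d}\frac{[Z]_-(y)}{|x-y|^{d+\alpha}}\,dy\le-\lambda|x|^{-\beta-\alpha},\qquad\lambda=C_\alpha\|[Z]_-\|_{\La}>0.$$
Moreover $L((1-\chi)[Z]_+)=O(|x|^{-d-\alpha})$. Hence $Lv+cv\le(-\lambda+o(1))|x|^{-\beta-\alpha}$ in $\{v>0\}$ as $|x|\to\infty$.
\end{proof}

\subsection*{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
If $q>q_*$, Lemma \ref{odd} applied to any admissible $f\in C_c^\infty$ shows that $U_e$ exists. The rest is Proposition \ref{class}, with $\Theta=g\circ\omega$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Continuity and integrability follow from Lemma \ref{comp} and Proposition \ref{upper}. By \eqref{newton}, $|x|^{d-\alpha}u\to A_\alpha\int(f-\rho)$. This proves $(i)$. For $q\ge q_1$ we have $\psi=o(|x|^{\alpha-d})$, so it also gives $\int\rho=\int f$. Parts $(ii)$ and $(iv)$ are Lemma \ref{critical}. Part $(iii)$ follows from Lemmas \ref{omega} and \ref{axis}, since $\mathcal R(e^t\theta)=g(S_tu(\theta))$ for $\theta\in\Sp$. Part $(v)$ follows from Lemma \ref{local}, as $\psi\in L^1$ for $q>q_2$.

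Let $f\ge0$ and $f\not\equiv0$. Then $u>0$ by Lemma \ref{comp}$(c)$, so the integral in $(v)$ is positive. For $q\le q_2$, Lemma \ref{sep} with $f_1=0$ shows that $u$ is not $o(\psi)$. Hence the limit in $(i)$ is positive, and Lemmas \ref{critical} and \ref{omega} leave only the possibility \eqref{universal}. The statement on odd charges is Lemma \ref{odd}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
Let $u_t$ correspond to $f+tf_0$, and let $T_\pm=\{t:g(u_t)\sim\pm K\Phi\}$. Fix $0<a<K^{q-1}$. By Theorem \ref{T2}, $t\in T_+$ if and only if $u_t\ge a\psi$ near infinity. Since $|x|^{-d-\alpha}=o(\Phi)$, Lemma \ref{barrier} gives, for every $\eta\in C_c^\infty$,
\begin{equation}\label{sub}
L(a\psi+\eta)+g(a\psi+\eta)=(a^p-ka+o(1))\Phi,\qquad a^p-ka<0.
\end{equation}

The set $T_+$ is not empty. Take a ball $B$ on which $f_0$ has a positive lower bound, and $0\le\eta_0\in C_c^\infty(B)$ with $\eta_0\not\equiv0$. Then $L\eta_0<0$ outside $B$. By \eqref{sub} with $\eta=0$, the function $v=a\psi+M\eta_0$ satisfies $Lv+g(v)\le f$ outside $B$ when $M$ is large. For large $t$ we then have $Lv+g(v)\le f+tf_0$ in $\R^d$, so $u_t\ge v$.

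The set $T_+$ is open. If $t\in T_+$, choose $\eta\in C_c^\infty$ such that $v=a\psi+\eta<u_t$ everywhere. By \eqref{sub} there is $R$ such that $Lv+g(v)\le f+t'f_0$ outside $B_R$ whenever $|t'-t|\le1$. Lemma \ref{comp}$(b)$ gives $|u_{t'}-u_t|\le|t'-t|V_0$. So for $t'$ close to $t$ we have $v\le u_{t'}$ in $\overline{B_R}$, and hence everywhere.

The same arguments apply to $T_-$. Since $u_t$ increases with $t$, we obtain $T_-=(-\infty,t_-)$ and $T_+=(t_+,\infty)$ with finite $t_-\le t_+$. By Theorem \ref{T2}, each of $u_{t_-}$ and $u_{t_+}$ equals $0$ or some $U_e$, up to $o(\psi)$. These two profiles are ordered and both are odd, so they coincide. By Lemma \ref{sep} this is possible only if $t_-=t_+$.
\end{proof}

\begin{remark}\label{sharp}
Let $q_1\le q\le q_2$. By Lemma \ref{comp}$(b)$ we can build examples by choosing $u$ and setting $f=Lu+g(u)$.
\begin{itemize}
\item If $u\in C_c^\infty$, then $f=O(|x|^{-d-\alpha})$ and $\mathcal R\to0$.
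\item If $u=a\psi$ with $a\in\R$, then $f=(g(a)-ka+o(1))\Phi$ and $\mathcal R\to g(a)$. So every real limit occurs among charges $f=O(\Phi)$.
\item Let $q_*<q<q_2$, and let $O_s$ be the rotation by the angle $s$ in a plane containing $e$. Take $u(x)=\chi(x)\,U_e(O_{\log\log(3+|x|)}x)$. Since $\alpha>1$, Lemma \ref{mono} gives $U_e\in C^2(\Rp)$. Hence $(S_tu)\circ O_{-\log t}\to U_e$ in $C^2_{loc}(\Rp)$ and in $\La$, so that $f=o(\Phi)$. Here the axis of the dipole does not converge.
\end{itemize}
\end{remark}

\appendix
\section{Appendix}\label{app}

The energy \eqref{energy} and equation \eqref{PDE} make sense for all $\alpha\in(0,d)$. We show that the two--sided estimate fails for every $\alpha>2$, on a subinterval of $(q_1,q_2)$.

\begin{proposition}\label{higher}
Let $2<\alpha<d$ and $2-\frac\alpha{d+2}\le q<2-\frac\alpha{d+\min\{\alpha,4\}}$. If $V=I_\alpha*f$ with $f$ bounded and $f=o(\Phi)$, then $\rho_V\simeq\Phi$ does not hold at infinity.
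\end{proposition}
\begin{proof}
Define $\beta$ and $S_t$ as before. The hypothesis means $d+2-\alpha\le\beta<\min\{d,d+4-\alpha\}$, so $\Lambda_0(\beta)\ge0$ by \eqref{Lambda}. Suppose that $\rho_V\simeq\Phi$ at infinity. Fix a radial $0\le\varphi\in C_c^\infty(\Rp)$ with $\varphi\not\equiv0$. Then $L\varphi$ is radial and $|L\varphi|\le C(1+|x|)^{-d-\alpha}$. By \eqref{PDE}, the function $J(t)=\int(S_tu)L\varphi$ satisfies $\limsup_{t\to\infty}J(t)<0$.

Let $a(t)$ be the mean of $S_tu$ over $\Sp$ for $t\ge t_0$, and let $a(t)=0$ for $t<t_0$. If $t_0$ is large, $a$ is bounded and non--negative. Since $u\in L^1_{loc}$,
$$J(t)=\int_{\R^d}a(t+\log|x|)\,|x|^{-\beta}L\varphi\,dx+O(e^{(\beta-d)t}).$$
Along some sequence $T\to\infty$, the averages $T^{-1}\int_T^{2T}a(t+s)\,dt$ converge for every $s$ to the same number $\bar a\ge0$. By dominated convergence and \eqref{Lambda},
$$\frac1T\int_T^{2T}J(t)\,dt\to\bar a\,\Lambda_0(\beta)\int_{\R^d}|x|^{-\beta-\alpha}\varphi\,dx\ge0,$$
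which is a contradiction.
\end{proof}

\end{document}
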